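\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[subsection]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{\textbf{Convex cones, braids, and the $L^p$-diameter of the group of area-preserving diffeomorphisms of $S^2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brandenbursky and Shelukhin proved that the group of area-preserving diffeomorphisms of the two-sphere has infinite $L^p$-diameter for all $p\geq 1$. Their main estimate bounds the average word norm of the braid traced by $n$ points in terms of the $L^1$-length of the isotopy. We give short self-contained proofs of both results. The estimate follows from a straight-line homotopy in $(\R^3)^n$, with no braid diagrams and no structure theory of compactified configuration spaces. The statement on the diameter follows from a single winding number, which also gives explicit bounds and bi-Lipschitz embeddings of $\R^k$.
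\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

A motion of an incompressible fluid is a path of volume-preserving diffeomorphisms. Integrating in time the $L^p$-norm of its velocity field assigns a length to it. For $p=2$ this is the geometry of Arnol'd \cite{Arnold}, whose geodesics are the flows of an ideal fluid. Shnirel'man \cite{Shn85} found that the resulting diameter is finite for the three-dimensional cube, and conjectured that it is infinite in dimension two.

The work of Eliashberg and Ratiu \cite{ER} covers all compact orientable surfaces except the torus and the sphere. These two cases are settled by Brandenbursky and Shelukhin in \cite{BS}, the sphere being the essential one. They use the braiding of trajectories, an approach proposed in \cite{Shn94} and developed for the disc in \cite{GL,BG}. Their main estimate, Theorem \ref{thm:word} below, says that an isotopy of small $L^1$-length can only produce braids of small average word norm. In this paper we give simpler proofs of this estimate, for every number of strands, and of the unboundedness of the $L^p$-metrics.

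\textbf{Comparison with \cite{BS}, \cite{Mar} and \cite{BMS}}

The original proof in \cite{BS} passes from spherical to planar braids by cross-ratios, selects a braid diagram by the co-area formula, and estimates logarithmic forms chart by chart. The diameter is then bounded from below using the quasimorphisms of Gambaudo and Ghys \cite{GG}, or embeddings of right-angled Artin groups \cite{KK}.

Two later proofs are the closest to ours. Unlike ours, they apply to all compact orientable surfaces. Marcinkowski \cite{Mar} gives a short proof that the diameter is infinite. He rescales the metric of the configuration space by the inverse distance to the diagonals, and proves that the new metric is complete and has compact balls in the universal cover. He then uses that the pure braid group is infinite modulo its center, and realizes braids by isotopies pushing discs. This argument gives neither the word norm estimate nor a rate of growth. Brandenbursky, Marcinkowski and Shelukhin \cite{BMS} do obtain the estimate. They apply the Schwarz--Milnor lemma to the Axelrod--Singer--Kontsevich compactification of the configuration space, in Sinha's model \cite{Sinha}. For this they need that the compactification has the same fundamental group, and carries a geodesic metric that can be compared with the metric of \cite{Mar}.

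Our simplification rests on two observations. First, prescribing the directions of the vectors $x_i$ and $x_i-x_j$ up to an angle $\pi/4$ is a \emph{convex} condition in $(\R^3)^n$, and it rules out collisions, however close the points are to each other (Lemma \ref{lma:cone}). This replaces the compactification. Second, the change in the argument of the cross-ratio of four points depends only on the endpoint of an isotopy, by a symmetry (Lemma \ref{lma:winding}). Its average absolute value bounds the distance from below, so the statement on the diameter needs no braid groups at all.

The other ingredients are borrowed. The cross-ratio form is one of the forms of \cite{BS}, where its average is also estimated. Our functional $E$ is a variant of the length in \cite{Mar}, and Proposition \ref{prop:avg} is an exact version of \cite[Lemma 5.2]{Mar}, which in turn extends an inequality of \cite{GL}. The directions of chords are among the coordinates used in \cite{Sinha,BMS}, and cutting a loop into short arcs is the usual proof of the Schwarz--Milnor lemma \cite{Milnor}. Twist maps serve as test examples in \cite{GG,BS}, and additive constants are removed by iteration in \cite{BMS}. Everything we use from this list is proved below.

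\subsection{Preliminaries}

\subsubsection{The $L^p$-metric}

Let $S^2\subset\R^3$ be the unit sphere, let $|\cdot|$ be the Euclidean norm, and let $\mu$ be the round measure of total mass $1$. By Archimedes' theorem, for each $\xi\in S^2$ the function $\eta\mapsto\langle\xi,\eta\rangle$ is uniformly distributed on $[-1,1]$. Hence
\begin{equation}\label{eq:newton}
\int_{S^2}\frac{d\mu(\eta)}{|\xi-\eta|}=\frac12\int_{-1}^1\frac{ds}{\sqrt{2-2s}}=1\qquad\text{for all }\xi\in S^2.
\end{equation}

Let $\G$ be the identity component of the group of diffeomorphisms of $S^2$ preserving $\mu$. By an \emph{isotopy} we mean a smooth path $\ol\phi=\{\phi_t\}_{t\in[0,1]}$ in $\G$ with $\phi_0=\id$. For $p\geq1$ put
\[
l_p(\ol\phi)=\int_0^1\Big(\int_{S^2}|\partial_t\phi_t(\xi)|^p\,d\mu(\xi)\Big)^{1/p}dt,
\qquad
d_p(f,g)=\inf_{\phi_1=gf^{-1}}l_p(\ol\phi).
\]
The metric $d_p$ is right-invariant, so $d_p(\id,f^k)\leq k\,d_p(\id,f)$ for $k\geq1$. H\"older's inequality gives $d_1\leq d_p$.

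\begin{rmk}
Working with the round sphere is no restriction. By Moser's theorem \cite{Moser}, any area form on $S^2$ is diffeomorphic to a constant multiple of the round one, and a change of Riemannian metric changes $l_p$ by a bounded factor.
\end{rmk}

\subsubsection{Configuration spaces and braid groups}

Fix $n\geq2$. Let $X_n\subset(S^2)^n$ be the space of $n$-tuples of distinct points, with the measure $\mu^{\otimes n}$ and the diagonal action of $\G$. It is connected, being the complement of finitely many closed submanifolds of codimension two. Fix $q\in X_n$. The pure braid group is $P_n(S^2)=\pi_1(X_n,q)$. We write $|\cdot|_S$ for its word norm with respect to a finite symmetric generating set $S$.

For a piecewise $C^1$ path $\alpha(t)=(x_1(t),\ldots,x_n(t))$ in $X_n$, set
\[
E(\alpha)=\sum_{i\neq j}\int\frac{|\dot x_i(t)|}{|x_i(t)-x_j(t)|}\,dt,
\]
where the sum is over ordered pairs. This quantity is additive under concatenation, and is unchanged by reparametrization and by time reversal.

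\subsubsection{Short paths}

We close up trajectories as in \cite{BS}. Let $x\in X_n$ satisfy $x_i\neq-q_i$ for all $i$. Define $\gamma(x)=(\gamma_1,\ldots,\gamma_n)$, where $\gamma_i:[0,1]\to S^2$ is the minimal geodesic of constant speed from $q_i$ to $x_i$. Let $Z\subset X_n$ be the closed set where $\gamma(x)$ is undefined or leaves $X_n$. It has measure zero, as Lemma \ref{lma:short} confirms.

Given an isotopy $\ol\phi$, write $\ol\phi\cdot x$ for the path $t\mapsto\phi_t(x)$ in $X_n$. For $x$ outside $Z\cup\phi_1^{-1}(Z)$ we obtain a loop
\[
\lambda(x,\ol\phi)=\gamma(x)\,\#\,(\ol\phi\cdot x)\,\#\,\gamma(\phi_1(x))^{-1}
\]
based at $q$. Its class in $P_n(S^2)$ is a locally constant, hence measurable, function of $x$.

\subsubsection{The cross-ratio and twist maps}

Identify $S^2$ with $\C\cup\{\infty\}$ by stereographic projection from the north pole, and let $z_i$ be the coordinate of $x_i$. The cross-ratio
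\[
cr(x)=\frac{(z_1-z_3)(z_2-z_4)}{(z_2-z_3)(z_1-z_4)}
\]
is a holomorphic function on $X_4$ with no zeros. Thus $\theta=d\arg cr$ is a smooth $1$-form on $X_4$.

The normalized height $h=|z|^2/(1+|z|^2)$ is a smooth function on $S^2$, uniformly distributed on $[0,1]$. Let $\Omega$ be the vector space of smooth functions $\om:[0,1]\to\R$ that vanish on $[\frac12,1]$. For $\om\in\Omega$, the \emph{twist map}
\[
f_\om(z)=e^{\sqrt{-1}\,\om(h(z))}\,z
\]
rotates each parallel rigidly and fixes the northern hemisphere pointwise. It preserves area, and $\om\mapsto f_\om$ is a homomorphism $\Omega\to\G$.

\subsection{Main results}

The first result is \cite[Theorem 1]{BS}.

\begin{thm}\label{thm:word}
Given $n$, $q$ and $S$, there are constants $A,B>0$ such that every isotopy $\ol\phi$ satisfies
\[
W(\ol\phi):=\int_{X_n}\big|[\lambda(x,\ol\phi)]\big|_S\;d\mu^{\otimes n}(x)\leq A\cdot l_1(\ol\phi)+B.
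\]
\end{thm}

The case $n=1$, which we have excluded, is trivial since $S^2$ is simply connected. The second result is an explicit form of the unboundedness of $d_p$.

\begin{thm}\label{thm:twist}
For all $p\geq1$ and $\om\in\Omega$,
\[
\frac1{48}\int_0^1 s\,|\om(s)|\,ds\;\leq\; d_p(\id,f_\om)\;\leq\;\|\om\|_{L^p[0,1]}.
\]
\end{thm}

Both bounds are norms on $\Omega$. Taking multiples of one non-zero $\om$, we recover the main result of \cite{BS}.

\begin{cor}\label{cor:diam}
For every $p\geq1$, the diameter of $(\G,d_p)$ is infinite.
\end{cor}

Moreover, $d_p(f_\om,f_{\om'})=d_p(\id,f_{\om'-\om})$, and all norms on a $k$-dimensional subspace of $\Omega$ are equivalent. This recovers \cite[Corollary 3]{BS}.

\begin{cor}\label{cor:vect}
For all $p\geq1$ and $k\geq1$, there is a bi-Lipschitz injective homomorphism $\R^k\to(\G,d_p)$.
\end{cor}

\begin{rmk}
The remaining corollaries in \cite{BS} concern Gambaudo--Ghys quasimorphisms, right-angled Artin groups and products of autonomous maps. They are deduced there from Theorem \ref{thm:word}, and we do not repeat those deductions.
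\end{rmk}

\subsection{Outline of the proof}

Theorem \ref{thm:word} follows from three statements about $E$, proved in Section \ref{sec:proofs}. The first deals with the short paths.

\begin{lma}\label{lma:short}
The set $Z$ has measure zero, and $C:=\int_{X_n\setminus Z}E(\gamma(x))\,d\mu^{\otimes n}(x)$ is finite.
\end{lma}

The second is topological, and is where convexity is used.

\begin{prop}\label{prop:top}
There is a constant $K>0$ such that every piecewise $C^1$ loop $\lambda$ in $X_n$ based at $q$ satisfies $|[\lambda]|_S\leq K\,(8E(\lambda)+1)$.
\end{prop}

The third computes the average of $E$ over the trajectories.

\begin{prop}\label{prop:avg}
Every isotopy $\ol\phi$ satisfies
\[
\int_{X_n}E(\ol\phi\cdot x)\,d\mu^{\otimes n}(x)=n(n-1)\,l_1(\ol\phi).
\]
\end{prop}

Since $\phi_1$ preserves $\mu^{\otimes n}$, each of the two short paths in $\lambda(x,\ol\phi)$ contributes $C$ to the average of $E$. The three statements therefore give
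\[
W(\ol\phi)\leq 8K\big(n(n-1)\,l_1(\ol\phi)+2C\big)+K,
\]
which is Theorem \ref{thm:word}.

Theorem \ref{thm:twist} is proved in Section \ref{sec:twist}, using only Proposition \ref{prop:avg} for $n=4$. These two short arguments form a complete proof of Corollary \ref{cor:diam}.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lma:short}]
Discard the null set where $x_i=-q_i$ for some $i$. Fix $i\neq j$ and put $D_t(x)=|\gamma_i(t)-\gamma_j(t)|$. We claim that $\int D_t^{-1}\,d\mu^{\otimes n}$ is bounded uniformly in $t\in[0,1]$.

The geodesics have speed at most $\pi$. Hence $D_t\geq\frac12|q_i-q_j|$ for $t\leq\tau:=|q_i-q_j|/(4\pi)$. Now let $t\geq\tau$. In geodesic polar coordinates centered at $q_j$, the map $x_j\mapsto\gamma_j(t)$ is $(s,\vartheta)\mapsto(ts,\vartheta)$. It is injective, and its Jacobian is $t\sin(ts)/\sin s\geq t^2$, because the sine is concave on $[0,\pi]$. Changing variables and using \eqref{eq:newton}, we get $\int D_t^{-1}\,d\mu(x_j)\leq\tau^{-2}$ for each fixed $x_i$. This proves the claim.

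Thus the function $x\mapsto\int_0^1D_t(x)^{-1}dt$ is integrable. It is infinite whenever $D_t(x)=0$ for some $t$, since $D_t(x)$ is Lipschitz in $t$. So $Z$ has measure zero. Finally, the $(i,j)$ term of $E(\gamma(x))$ is at most $\pi$ times this function, so $C<\infty$.
\end{proof}

For Proposition \ref{prop:top} we regard $X_n$ as a subset of $(\R^3)^n$. Let $\cL$ be the finite family of linear maps $(\R^3)^n\to\R^3$ consisting of all $y\mapsto y_i$ and all $y\mapsto y_i-y_j$ with $i\neq j$. None of them vanishes at a point of $X_n$. For $a\in X_n$, define
\[
V_a=\{y\in(\R^3)^n\;:\;Ly\neq0\text{ and }\angle(Ly,La)<\pi/4\text{ for all }L\in\cL\}.
\]

\begin{lma}\label{lma:cone}
The set $V_a$ is convex, and the radial projection $r(y)=(y_1/|y_1|,\ldots,y_n/|y_n|)$ maps it into $X_n$.
\end{lma}

\begin{proof}
The set $V_a$ is an intersection of preimages of convex cones under linear maps, so it is convex. Suppose that $y\in V_a$ and that $y_i$ and $y_j$ lie on the same ray from the origin, with $i\neq j$ and $|y_i|\geq|y_j|$. Then the non-zero vector $y_i-y_j$ has the same direction as $y_j$. This direction is at angle less than $\pi/4$ from both $a_i-a_j$ and $a_j$, so $\langle a_i-a_j,a_j\rangle>0$. But $\langle a_i-a_j,a_j\rangle=\langle a_i,a_j\rangle-1<0$.
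\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:top}]
Consider the metric $\rho(x,x')=\max_{L\in\cL}\angle(Lx,Lx')$ on $X_n$. If $\rho(a,x)<\pi/4$, then $x\in V_a$. The direction of a moving non-zero vector $u$ turns with speed at most $|\dot u|/|u|$. Applying this to $u=x_i-x_j$ and to $u=x_i$, and using $|x_i-x_j|\leq2$ in the second case, we get
\begin{equation}\label{eq:rho}
\rho(x,x')\leq2E(\alpha)\qquad\text{for every path $\alpha$ in $X_n$ from $x$ to $x'$.}
\end{equation}

The map $x\mapsto(Lx/|Lx|)_{L\in\cL}$ embeds $(X_n,\rho)$ isometrically in a finite product of spheres, so $(X_n,\rho)$ is totally bounded. Put $\eps=\pi/12$. Choose a finite set $F\subset X_n$ containing $q$ such that every point of $X_n$ is at distance less than $\eps$ from $F$. Join $q$ to each $a\in F$ by a path $\beta_a$ in $X_n$, with $\beta_q$ constant. If $a,b\in F$ and $b\in V_a$, then Lemma \ref{lma:cone} shows that the straight segment $[a,b]$ projects to a path in $X_n$. We can therefore define
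\[
g_{ab}=\big[\beta_a\,\#\,r([a,b])\,\#\,\beta_b^{-1}\big]\in P_n(S^2).
\]
Let $K>0$ bound the word norms of these finitely many elements.

Given $\lambda$, let $m=\lfloor2E(\lambda)/\eps\rfloor+1\leq8E(\lambda)+1$. Choose times $0=t_0<\dots<t_m=1$ such that each arc $\lambda_k=\lambda|_{[t_{k-1},t_k]}$ has $2E(\lambda_k)\leq\eps$. Choose $a^k\in F$ with $\rho(a^k,\lambda(t_k))<\eps$, taking $a^0=a^m=q$. By \eqref{eq:rho}, the point $a^k$ and all points of $\lambda_k$ are at distance less than $3\eps=\pi/4$ from $a^{k-1}$. Hence the convex set $V_{a^{k-1}}$ contains both the arc $\lambda_k$ and the segment $[a^{k-1},a^k]$.

Let $P$ be the polygonal loop in $(\R^3)^n$ that traverses $[a^{k-1},a^k]$ during the time interval $[t_{k-1},t_k]$. By Lemma \ref{lma:cone}, the formula
\[
(s,t)\mapsto r\big((1-s)\lambda(t)+sP(t)\big)
\]
defines a based homotopy in $X_n$ from $\lambda$ to $r\circ P$. Thus $[\lambda]=g_{a^0a^1}\cdots g_{a^{m-1}a^m}$, and $|[\lambda]|_S\leq Km$.
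\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:avg}]
Fix $t$ and $i\neq j$. Since $\phi_t$ preserves $\mu$, formula \eqref{eq:newton} gives, for every $x_i$,
\[
\int_{S^2}\frac{|\partial_t\phi_t(x_i)|}{|\phi_t(x_i)-\phi_t(x_j)|}\,d\mu(x_j)=|\partial_t\phi_t(x_i)|.
\]
Integrating over $t$ and the remaining points, we see by Tonelli's theorem that each of the $n(n-1)$ terms of $E(\ol\phi\cdot x)$ has average $l_1(\ol\phi)$.
\end{proof}

\section{Twist maps and bi-Lipschitz embeddings of vector spaces}\label{sec:twist}

In this section $n=4$. For an isotopy $\ol\phi$ and $x\in X_4$, let
\[
\Theta(x,\ol\phi)=\int_{\ol\phi\cdot x}\theta
\]
be the total change in the argument of the cross-ratio along the trajectory of $x$.

\begin{lma}\label{lma:winding}
The function $\Theta(\cdot,\ol\phi)$ depends only on $\phi_1$, and
\[
\int_{X_4}|\Theta(x,\ol\phi)|\,d\mu^{\otimes4}(x)\leq12\,d_1(\id,\phi_1).
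\]
\end{lma}

\begin{proof}
Let $\ol\psi$ be another isotopy with $\psi_1=\phi_1$. The difference $\Theta(\cdot,\ol\phi)-\Theta(\cdot,\ol\psi)$ is continuous and takes values in $2\pi\Z$, so it is constant on the connected space $X_4$. Exchanging $x_1$ and $x_2$ replaces $cr$ by $1/cr$, and so changes the sign of this difference. The constant is therefore zero.

From $|x_i-x_j|^2=4|z_i-z_j|^2/\big((1+|z_i|^2)(1+|z_j|^2)\big)$ and continuity, we have on all of $X_4$
\[
|cr(x)|=\frac{|x_1-x_3|\,|x_2-x_4|}{|x_2-x_3|\,|x_1-x_4|}.
\]
The Cauchy--Riemann equations give $\theta(v)=-(d\log|cr|)(Jv)$, where the complex structure $J$ turns each component of $v=(v_1,\ldots,v_4)\in T_xX_4$ by a right angle. As $J$ preserves each $|v_i|$, it follows that
\[
|\theta(v)|\leq\sum_{i=1}^2\sum_{j=3}^4\frac{|v_i|+|v_j|}{|x_i-x_j|}.
\]
Hence $|\Theta(x,\ol\phi)|=|\Theta(x,\ol\psi)|\leq E(\ol\psi\cdot x)$. Integrate using Proposition \ref{prop:avg}, and take the infimum over $\ol\psi$.
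\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Let $\ol\phi=\{f_{t\om}\}_{t\in[0,1]}$. A point at height $h$ moves with speed at most $|\om(h)|$, which gives the upper bound.

For the lower bound, consider the set $U\subset X_4$ defined by
\[
|z_1|<|z_3|<1<|z_2|<\infty,\qquad 1<|z_4|<\infty.
\]
It is invariant under the isotopy, and on it we can write
\[
cr=z_3\cdot\frac{z_2-z_4}{z_2z_4}\cdot\frac{1-z_1/z_3}{(1-z_3/z_2)(1-z_1/z_4)}.
\]
Along a trajectory, $z_3$ turns through the angle $\om(h(x_3))$, while $z_2$ and $z_4$ stay fixed. Each of the three terms $1-z_i/z_j$ stays in the right half-plane, so its argument changes by less than $\pi$. Hence $|\Theta(x,\ol\phi)|\geq|\om(h(x_3))|-3\pi$ on $U$.

The four heights are independent and uniformly distributed on $[0,1]$. Given $h(x_3)=s<\frac12$, the probability that $x\in U$ is $s\cdot\frac12\cdot\frac12$. Lemma \ref{lma:winding} now yields
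\[
12\,d_1(\id,f_\om)\geq\frac14\int_0^1s\,|\om(s)|\,ds-3\pi.
\]
Apply this to $k\om$, use $d_1(\id,f_{k\om})\leq k\,d_1(\id,f_\om)$, divide by $k$, and let $k\to\infty$. The term $3\pi$ disappears, and the lower bound follows from $d_1\leq d_p$.
\end{proof}

\end{document}
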